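# Spurious Lyapunov Exponents Computed from a Finite Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known formulas for spurious Lyapunov exponents describe idealized matrices, obtained from infinite data in a neighborhood of vanishing radius. We prove that the output of the Eckmann–Ruelle procedure itself converges, when it is run on $N$ data points and all $N$ least squares matrices are multiplied. The system may have any dimension $n$. Its invariant measure is assumed to mix exponentially and to have a well-behaved dimension greater than $n-1$. For a prevalent observable whose reconstruction is an embedding in dimension $\binom{n+D}{n}-1$, the limit consists of all sums of at most $D$ true exponents. For measures with a positive Hölder density, the output converges in every embedding dimension. Time-delay coordinates are included, and no dominated splitting is required.

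## Chapter 1. Introduction

An experimenter who wants the Lyapunov exponents of a physical system usually has only a finite record of measurements. The method of Eckmann and Ruelle [7, 8] and of Sano and Sawada [16] turns this record into $m$ numbers, where $m$ is the reconstruction dimension. If the system has dimension $n<m$, some of these numbers are spurious. What do the $m$ numbers converge to as the record grows, if they converge at all?

We first fix the procedure. Let $f$ be the underlying map, $p_i=f^i(p_0)$ a trajectory, and $h$ an observable with values in $\mathbb R^b$. The data are $u_i=h(p_i)$.

In the first step, one chooses a number $\ell$ of lags and forms
$$P_i=(u_i,\dots,u_{i+\ell-1})=\pi(p_i)\in\mathbb R^m,\qquad m=b\ell,\quad 0\le i\le N .$$
Here $\pi=(h,h\circ f,\dots,h\circ f^{\ell-1})$ is the **measurement function**. Scalar time delays correspond to $b=1$, and general measurement functions to $\ell=1$.

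In the second step, one chooses a radius $\epsilon=N^{-\gamma}$. For $0\le i<N$, let $J_i$ be the set of indices $s\ne i$ in $[0,N)$ with $|P_s-P_i|\le\epsilon$. If there are fewer than $m$ of these, $J_i$ is **enlarged** to the indices of the $m$ nearest points, with ties broken by index. The least squares matrix is $A_i=H_iG_i^{-1}$, where
$$G_i=\sum_{s\in J_i}(P_s-P_i)(P_s-P_i)^T,\qquad H_i=\sum_{s\in J_i}(P_{s+1}-P_{i+1})(P_s-P_i)^T. \tag{1.1}$$

In the third step, one computes QR decompositions $A_iO_{i-1}=O_iR_i$, with $O_{-1}$ the identity and with positive diagonal entries in $R_i$. The **output** is
$$\hat\lambda_k(N)=\frac1N\sum_{i=0}^{N-1}\ln (R_i)_{kk},\qquad k=1,\dots,m. \tag{1.2}$$

The closest earlier work is that of Sauer, Tempkin and Yorke [17, 21, 22]. They replace $A_i$ by a limiting matrix $M(p_i)$ and compute the exponents of its products. The result is $\lambda,2\lambda,\dots,m\lambda$ when $n=1$, and $\lambda_1,\lambda_2,2\lambda_1,\lambda_1+\lambda_2,2\lambda_2$ when $n=2$ and $m=5$. Tempkin's thesis [21] also shows that, with infinite data, fits at a fixed base point approach $M$.

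Dechert and Gençay [6] give examples in which a spurious exponent exceeds all the true ones. Mera and Morán [14, 15] give conditions for convergence to the tangent map and its exponents, and adapt the algorithm on manifolds so as to avoid spurious values. Śpiewak studies the exponents of the exact reconstructed map [19] and the convergence of the false nearest neighbors algorithm [20]. We know of no earlier theorem that identifies the limit of (1.2), spurious values included.

Accuracy of the individual matrices does not settle the question. Lyapunov exponents are discontinuous under uniformly small errors [1], because one small error can turn a rapidly growing direction into a slowly growing one. Our errors are of size $N^{-c}$, while the product has $N$ factors. Moreover, the errors are deterministic, and each datum is used in many of the factors.

We show that this cancellation does not occur for a prevalent observable. Theorem 3.1 gives the limit of (1.2) explicitly when $m=\binom{n+D}{n}-1$. This includes both cases of [21], and the invariant measure may be fractal. Theorem 3.2 treats all other $m\geq n$ for measures with a positive Hölder density. Since we work with finite data, we need statistical assumptions on the dynamics that the formulas in [21] do not.

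Several tools come from elsewhere. The use of small independent noise to join long blocks of a matrix product follows Ledrappier and Young [13] and Froyland, González-Tokman and Quas [9]. Random sums of bump functions were used by Chulaevsky [5] to obtain independence along a deterministic orbit. We also use the avalanche principle of Goldstein and Schlag [10]. The new ingredient is that a few neighboring data values can steer a short product of least squares matrices in every direction, even in delay coordinates (Lemma 4.3).

Chapter 2 compares the fitted matrices with the limiting ones. Chapter 3 gives the exponent formulas, and Chapter 4 proves the convergence theorem on which they rest. Chapter 5 discusses examples. Technical lemmas are collected in three appendices.

## Chapter 2. Local Linearizations

The logistic map $f(p)=4p(1-p)$, reconstructed in $\mathbb R^2$, shows the difficulty. In suitable bases its limiting matrices are triangular, with diagonal entries $f'(p)$ and $f'(p)^2$. The second entry is larger on average, but the first is larger near the critical point. Neither direction dominates uniformly, so we need quantitative control of the errors. This chapter provides it.

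Let $X$ be a smooth compact Riemannian manifold of dimension $n$ without boundary. Maps of an interval can be treated by extending them to a circle. Put $m_D=\binom{n+D}{n}-1$. Given $m\ge n$, let $D\geq1$ be the largest integer with $m_D\le m$. We use the following assumptions.

**(A1)** *The map $f:X\to X$ is $C^r$, where $D+1\le r<\infty$. It preserves a probability measure $\mu$, and $\ln|\det Df|$ is $\mu$-integrable.*

**(A2)** *The measure mixes exponentially to all orders. That is, for each $\nu$ there are $C$ and $\theta<1$ such that*
$$\Big|\int\prod_{a=1}^\nu\varphi_a\circ f^{t_a}\,d\mu-\prod_{a=1}^\nu\int\varphi_a\,d\mu\Big|\le C\theta^{g}\prod_{a=1}^\nu\|\varphi_a\|_{\rm Lip}$$
*whenever the times $t_a$ are at least $g$ apart. The norm is the supremum norm plus the Lipschitz constant.*

**(A3)** *There is $d>n-1$ with the following property. For each $\delta>0$ there is $c>0$ such that, for all small $\rho$,*
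$$\mu\{p:\ \rho^{d+\delta}\le\mu(B(p,\rho))\le\rho^{d-\delta}\}\ge1-\rho^{c}.$$

**(A4)** *The map $\pi$ is one-to-one on $\operatorname{supp}\mu$, and its derivative is injective there.*

Assumptions (A1)–(A3) and the condition $0<\gamma<1/d$ are in force throughout. A typical $J_i$ then has about $N^{1-\gamma d}$ elements. By (A2), $\mu$ is ergodic, and by (A1) its Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_n$ are finite. We consider two cases.

**Case I.** $m=m_D$.

**Case II.** $m>m_D$, $r\ge D+2$, and $\mu$ has a positive Hölder density on $X$.

Constants $C,c>0$ do not depend on $N$ and may change from line to line. **Almost surely** means for $\mu$-almost every $p_0$ and all sufficiently large $N$.

Fix a set $\mathcal B$ of $m$ multi-indices, consisting of all $\alpha$ with $1\le|\alpha|\le D$ together with $m-m_D$ indices of degree $D+1$. At each $p$ take normal coordinates $z$ with respect to a measurably chosen orthonormal frame. Let $T(p)$ and $T'(p)$ be the matrices with columns $\partial^\alpha\pi/\alpha!$ and $\partial^\alpha(\pi\circ f)/\alpha!$, for $\alpha\in\mathcal B$. Suppose $T(p)$ is invertible.

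In Case II, Taylor's theorem gives
$$\begin{aligned}
\big[T^{-1}(\pi(z)-\pi(0))\big]_\alpha&=Q_\alpha(z)+O(\|T^{-1}\|\,|z|^{|\alpha|+1}),\\
\pi f(z)-\pi f(0)-T'T^{-1}(\pi(z)-\pi(0))&=R(z)+O(\|T^{-1}\|\,|z|^{D+2}).
\end{aligned}\tag{2.1}$$
Here $Q_\alpha$ is homogeneous of degree $|\alpha|$, and equals $z^\alpha$ plus monomials with indices outside $\mathcal B$. The vector polynomial $R$ is homogeneous of degree $D+1$. Let $W$ be the matrix minimizing $\int|R-WQ|^2dz$ over the ellipsoid $\mathcal E_p=\{|D\pi(p)z|\le1\}$. Let $\Pi$ be the coordinate projection onto the indices of degree $D+1$.

**Definition 2.1.** The **Eckmann–Ruelle linearization** at $p$ is $M(p)=T'T^{-1}$ in Case I, and $M(p)=(T'+W\Pi)T^{-1}$ in Case II.

In Case I this is the definition of [21]. In both cases,
$$M(p)\,\partial^\alpha\pi=\partial^\alpha(\pi\circ f)\qquad\text{for }1\le|\alpha|\le D. \tag{2.2}$$
The matrix $T$ may be singular at some points of $\operatorname{supp}\mu$. The next lemma shows that this is harmless.

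**Lemma 2.2.** *There is a finite-dimensional space $\mathcal V$ of smooth observables with the following property. For every $h_0\in C^r(X,\mathbb R^b)$ and almost every $v\in\mathcal V$, the observable $h=h_0+v$ satisfies*
$$\ln\|T^{-1}\|,\ \ \ln\|M\|,\ \ \ln\|M^{-1}\|\ \in L^1(\mu). \tag{2.3}$$

**Proof.** Let $j_h(p)$ list the Taylor coefficients at $p$, of orders $1$ to $r-1$, of $h,h\circ f,\dots,h\circ f^\ell$. This vector is bounded in $p$. The entries of $T$ and $M$ are fixed rational functions of it, since the normalized moments of $\mathcal E_p$ are polynomials in the entries of $(D\pi^TD\pi)^{-1}$.

Neither determinant is the zero function. Indeed, choose the coefficients so that $T$ is invertible and the last block of coefficients repeats the first. Then $R=0$ and $M$ is a permutation matrix. It therefore suffices to prove that $\ln|\Omega(j_h)|$ is integrable for a given nonzero polynomial $\Omega$.

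Embed $X$ in a Euclidean space, and let $\mathcal V$ consist of the polynomial maps of a sufficiently large fixed degree. Let $\Delta(p)$ be the least distance between two of $p,f(p),\dots,f^\ell(p)$. Hermite interpolation prescribes Taylor coefficients at these points, with norm at most $C\Delta^{-C}$. Composition with $f^j$ acts invertibly on Taylor coefficients, with inverse bounded by $C|\det Df^j(p)|^{-C}$. Hence the linear map $v\mapsto j_v(p)$ has a right inverse of norm at most some $K(p)\ge1$. By (A1) and Lemma C.1, we can take $\ln K$ integrable.

As $v$ ranges over a unit cube, $j_{h_0+v}(p)$ covers a ball of radius $c/K(p)$. Therefore $\sup_v|\Omega|\ge cK(p)^{-\deg\Omega}$. By (A.1), the average of $\big|\ln|\Omega|\big|$ over the cube is at most $C(1+\ln K(p))$. Fubini's theorem completes the proof. ∎

**Theorem 2.3 (Local Linearization from Finite Data).** *Suppose $h$ satisfies (A4) and (2.3). Then there are $c_0>0$ and sets $\Gamma_N$, with $\mu(\Gamma_N)=1-o(1/\ln N)$, such that the following holds almost surely. If $q\in\Gamma_N$ and $\operatorname{dist}(p_i,q)\le\epsilon^{D+3}$, then*
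$$\|M(q)^{\pm1}\|\le N^{c_0}\qquad\text{and}\qquad\|A_i-M(q)\|\le N^{-2c_0}.$$

**Proof.** By (A4) and compactness, there is $C_0\ge1$ such that, for $p,q\in\operatorname{supp}\mu$ and $0\le j\le5\ell$,
$$\operatorname{dist}(p,q)\le C_0|\pi(p)-\pi(q)|,\qquad|\pi(f^jp)-\pi(f^jq)|\le C_0\operatorname{dist}(p,q). \tag{2.4}$$
Put $\epsilon'=\epsilon/(4C_0)$, and write $z_s$ for the coordinates of $p_s$ at $q$. We will take $\delta>0$ small and $c_0=\gamma\delta$. In both cases we require of $q\in\Gamma_N$ that
$$q\in\operatorname{supp}\mu,\qquad\|T(q)^{-1}\|\le\epsilon^{-\delta},\qquad\|M(q)^{\pm1}\|\le\epsilon^{-\delta}. \tag{2.5}$$
By (2.3), this excludes a set of measure $o(1/\ln N)$.

CASE I. The idea is that a measure of dimension greater than $n-1$ cannot concentrate near an algebraic hypersurface. Choose $a>0$ with $(1+a)\gamma d<1$ and $aD<1/4$. Choose $\delta<1/20$ with $\delta(2+a)<a(d-n+1)$. Put
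$$\rho=\epsilon^{1+a},\qquad E_N=\{p:\mu(B(p,4\rho))\le\rho^{d-\delta}\}.$$
We require in addition that
$$\mu(B(q,4C_0\epsilon))\le\epsilon^{d-\delta},\qquad\mu(B(q,\epsilon')\cap E_N)\ge\epsilon^{d+\delta}.$$
These conditions exclude measure $O(\epsilon^c)$, by (A3) and the inequality
$$\int\frac{\mu(B(q,\epsilon')\setminus E_N)}{\mu(B(q,\epsilon'))}\,d\mu(q)\le C\mu(X\setminus E_N).$$
The inequality follows from Fubini's theorem, because an $\epsilon'$-ball is covered by boundedly many sets of diameter less than $\epsilon'$.

Call a data point *light* if it is within $\rho$ of $E_N$. The counting estimates (C.2) and (C.3) give three facts.

1. At least $\frac12N\epsilon^{d+\delta}$ light points other than $p_i$ lie in $B(q,2\epsilon')$. Their indices belong to $J_i$, so $J_i$ is not enlarged.
2. The set $J_i$ has at most $3N\epsilon^{d-\delta}$ elements.
3. A set of diameter at most $\rho$ contains at most $3N\rho^{d-\delta}$ light points.

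Let $w\in\mathbb R^m$ be a unit vector. For $s\in J_i$,
$$\langle w,P_s-P_i\rangle=\Psi(z_s)+O(\epsilon^{D+1}),$$
where $\Psi$ is a nonconstant polynomial of degree at most $D$. Its coefficient vector $T(q)^Tw$ has norm at least $\epsilon^\delta$. Apply Lemma A.2 to $\epsilon^{-D-\delta}\Psi(\epsilon\zeta)$ with $t=\epsilon^a$. It covers the set $\{|z|\le\epsilon,\ |\Psi(z)|\le\epsilon^\delta\rho^D\}$ by $C\epsilon^{-a(n-1)}$ sets of diameter $\rho$. By fact 3, the number of light points in this set is at most
$$CN\epsilon^{d+a(d-n+1)-\delta(1+a)}=o(N\epsilon^{d+\delta}).$$
Thus at least $\frac14N\epsilon^{d+\delta}$ neighbors satisfy $|\langle w,P_s-P_i\rangle|\ge\frac12\epsilon^\delta\rho^D$.

Let $U$ be the matrix with columns $P_s-P_i$, for $s\in J_i$. Since $w$ was arbitrary, its least singular value is at least $c(N\epsilon^{d+\delta})^{1/2}\epsilon^\delta\rho^D$. Let $V$ have columns $P_{s+1}-P_{i+1}-M(q)(P_s-P_i)$. By (2.2) and fact 2, $\|V\|\le C(N\epsilon^{d-\delta})^{1/2}\epsilon^{D+1-\delta}$. Consequently,
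$$\|A_i-M(q)\|=\|VU^T(UU^T)^{-1}\|\le C\epsilon^{1-aD-3\delta}\le\epsilon^{2\delta}.$$

CASE II. Here $d=n$, and (2.5) defines $\Gamma_N$. The ellipsoids $\mathcal E_q$ lie between two fixed balls. Put $\zeta_s=z_s/\epsilon$. We claim that the average over $s\in J_i$ of each monomial in $\zeta_s$, of degree at most $2D+2$, is within $\epsilon^{c'}$ of its average over $\mathcal E_q$. The constant $c'\in(0,1)$ does not depend on $\delta$.

In the variable $\zeta$, the region defining $J_i$ differs from $\mathcal E_q$ only within $O(\epsilon)$ of its boundary. On this region the density of $\mu$ is constant up to a factor $1+O(\epsilon^c)$. Bound the indicator of the region above and below by Lipschitz cutoffs that differ on a shell of width $O(\epsilon^{1/2})$. Apply Lemma C.2 to the cutoffs and to their products with the positive and negative parts of the monomials. It suffices to do this with $q$ and its frame in a net whose mesh is a large fixed power of $\epsilon$. Since $N\epsilon^n$ is a positive power of $N$, the claim follows.

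By (2.1), after rescaling, the fit regresses $R(\zeta_s)+O(\epsilon^{1-\delta})$ on $Q(\zeta_s)+O(\epsilon^{1-\delta})$. If $\widehat W$ is the resulting matrix, then
$$A_iT-T'=\widehat W\operatorname{diag}(\epsilon^{D+1-|\alpha|}).$$
The coefficients of $Q$ and $R$ are $O(\epsilon^{-\delta})$. The Gram matrix of the $Q_\alpha$ on $\mathcal E_q$ is uniformly positive definite, because $\sum x_\alpha Q_\alpha$ has coefficient $x_\alpha$ at $z^\alpha$. The claim therefore gives $\widehat W=W+O(\epsilon^{c'-4\delta})$. Hence $\|A_i-M(q)\|=O(\epsilon^{c'-5\delta})$, and it suffices to take $\delta<c'/7$. ∎

## Chapter 3. Lyapunov Exponent Formulas

A set of observables is **prevalent** [11] if it contains a Borel set $\mathcal S$ with the following property: there is a compactly supported random perturbation $g$ such that, for every $h_0$, we have $h_0+g\in\mathcal S$ with probability one.

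Let $\Lambda_D$ be the list, with multiplicities, of the $m_D$ numbers
$$\alpha_1\lambda_1+\dots+\alpha_n\lambda_n,\qquad\alpha_j\in\{0,1,2,\dots\},\quad1\le\alpha_1+\dots+\alpha_n\le D.$$
The next two theorems are our main results.

**Theorem 3.1 (Finite-Data Exponent Formula, $\mathbb R^n\to\mathbb R^{m_D}$).** *Assume (A1)–(A3), and let $m=m_D$ and $0<\gamma<1/d$. A prevalent $h\in C^r(X,\mathbb R^b)$ has the following property. If (A4) holds, then for $\mu$-almost every $p_0$ the output (1.2) is defined for all large $N$, and $\hat\lambda_k(N)$ converges to the $k$-th largest entry of $\Lambda_D$ for each $k$.*

**Theorem 3.2 (Finite-Data Exponent Formula, $\mathbb R^n\to\mathbb R^m$).** *Let $m_D<m<m_{D+1}$ and $0<\gamma<1/n$. Assume (A1) with $r\ge D+2$, assume (A2), and suppose $\mu$ has a positive Hölder density. A prevalent $h\in C^r(X,\mathbb R^b)$ has the following property. If (A4) holds, then for $\mu$-almost every $p_0$ the output converges to the Lyapunov exponents of $M$. These include $\Lambda_D$ with multiplicities, and in particular they include all the true exponents.*

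Assumption (A3) is automatic in Theorem 3.2. We need the following lemma, which is a routine extension of the triangular computation in [21].

**Lemma 3.3.** *If (2.3) holds, the Lyapunov exponents of $M$ over $(f,\mu)$ include $\Lambda_D$ with multiplicities.*

**Proof.** We use a standard fact [12]. For a block triangular cocycle over an ergodic system, with integrable logarithms of the norms of its matrices and their inverses, the exponents are those of the diagonal blocks taken together.

Write $f$ in the normal coordinates at $p$ and $f(p)$. Define an $m_D\times m_D$ matrix $F(p)$ by
$$f(z)^\alpha=\sum_\beta F_{\alpha\beta}z^\beta+O(|z|^{D+1}),\qquad 1\le|\alpha|,|\beta|\le D.$$
It is block triangular by degree, and its diagonal blocks are the symmetric powers of $Df$ of orders $1,\dots,D$. Up to bounded factors, the singular values of a $j$-th symmetric power are the $j$-fold products of the original singular values. So the exponents of $F$ are $\Lambda_D$.

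Let $T_D$ consist of the columns of $T$ with $|\alpha|\le D$. By (2.2) and the chain rule,
$$M(p)T_D(p)=T_D(f(p))F(p).$$
Thus the column spaces of $T_D$ form an invariant family on which $M$ is conjugate to $F$. The singular values of $T_D$ have integrable logarithms, by (2.3). Their logarithms at $p_j$ are therefore $o(j)$, so the conjugacy preserves exponents. Applying the standard fact to this invariant family proves the lemma. ∎

**Proof of Theorems 3.1 and 3.2.** By Theorem 4.1 below, the output converges to the exponents of $M$. These include $\Lambda_D$ by Lemma 3.3. When $m=m_D$, there are no others. ∎

Once $n$ is known, the true exponents can be read from the output.

**Corollary 3.4.** *Under the conclusion of Theorem 3.1, choose for each $N$ an ordered $n$-tuple whose ordered list $\Lambda_D$ is closest to the output. These tuples converge to $(\lambda_1,\dots,\lambda_n)$.*

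**Proof.** Let $\omega_1\ge\dots\ge\omega_{n+1}$ be the numbers $0,\lambda_1,\dots,\lambda_n$. Adding one zero to $\Lambda_D$ gives all sums of exactly $D$ of the $\omega_j$, with repetition allowed. The largest sum is $D\omega_1$. After the sums formed from $\omega_1,\dots,\omega_j$ are removed, the largest remaining one is $(D-1)\omega_1+\omega_{j+1}$. So the list determines the tuple. The map from tuples to lists is also continuous and proper, so its inverse is continuous. ∎

## Chapter 4. Convergence Theory

Let $\chi_1\ge\dots\ge\chi_m$ be the Lyapunov exponents of $M$, and put $S_k=\chi_1+\dots+\chi_k$, with $S_0=0$.

**Theorem 4.1 (Convergence Theorem).** *In Cases I and II, a prevalent $h\in C^r(X,\mathbb R^b)$ satisfies (2.3) and has the following property. If (A4) holds, then for $\mu$-almost every $p_0$ the output is defined for large $N$, and $\hat\lambda_k(N)\to\chi_k$ for every $k$.*

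For an interval of integers $I=[i_0,i_1)$, write $A_I=A_{i_1-1}\cdots A_{i_0}$. Let $\wedge^k$ denote the $k$-th exterior power, and let $v_k=e_1\wedge\dots\wedge e_k$. Then
$$\hat\lambda_1+\dots+\hat\lambda_k=\frac1N\ln\big|{\wedge^k}A_{[0,N)}v_k\big|. \tag{4.1}$$

The proof works on three time scales. Over a time $K\ln N$, the errors in Theorem 2.3 are too small to matter. We join such blocks into intervals of length about $N^\sigma$, for a small $\sigma$, at a cost of $O(\ln N)$ per joint. The avalanche principle then takes us to length $N$. The joints are placed at times of the following kind.

**Definition 4.2.** A time $t$ is a **hinge** of an interval $I\subset[0,N)$ if $[t,t+5\ell)\subset I$ and there are distinct indices $s_1,\dots,s_{2m}$ such that, for every $a$ and every $0\le j<5\ell$:

1. $s_a+j\notin I$, and
2. $s_a+j\in J_i$ for exactly one $i\in I$, namely $i=t+j$.

The data $u_{s_a+j}$ with $\ell\le j<5\ell$ are the **free data** of the hinge.

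Thus $2m$ pieces of the trajectory accompany $P_t$ for $5\ell$ steps and are used nowhere else in $I$. A hinge of $I$ is also a hinge of every subinterval containing $[t,t+5\ell)$.

Hold the sets $J_i$ fixed. A datum $u_j$ enters the term $(i,s)$ of (1.1) only if $i$ or $s$ lies in $[j-\ell,j]$. Also, the intervals $[s_a,s_a+5\ell)$ are disjoint by condition 2. Hence, for $i\in I$, the free data of the $a$-th piece enter only the terms $(t+j,s_a+j)$ with $0\le j<5\ell$.

For $0\le j\le5\ell$, let $Y_j$ be the $m\times2m$ matrix with columns $P_{s_a+j}-P_{t+j}$. Then
$$G_{t+j}=G'_j+Y_jY_j^T,\qquad H_{t+j}=H'_j+Y_{j+1}Y_j^T\qquad(0\le j<5\ell), \tag{4.2}$$
where $G'_j$, $H'_j$, $Y_0$ and $Y_{5\ell}$ do not involve the free data. Choosing the free data is the same as choosing $Y_\ell,Y_{2\ell},Y_{3\ell},Y_{4\ell}$ arbitrarily. The intermediate $Y_j$ are determined by these, since each step deletes the first $b$ rows and appends $b$ new ones. Put $Z=A_{[t,t+5\ell)}$.

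**Lemma 4.3.** *Let $G'_j,H'_j,Y_0,Y_{5\ell}$ be arbitrary real matrices. Suppose all the matrices in (4.2) are invertible at some reference value of the free data.*

*(a) As the free data vary, the values of $Z$ contain an open set of $m\times m$ matrices.*

*(b) There is $C$, depending only on $b$ and $\ell$, such that the following holds for large $\Xi$. Suppose that, at the reference value, all $G'_j,H'_j,Y_j$ have norm at most $\Xi$, and all determinants in (4.2) have modulus at least $1/\Xi$. Then for all unit vectors $v,w\in\wedge^k\mathbb R^m$, the polynomial*
$$\Psi=\Big(\prod_j\det G_{t+j}\Big)^k\,\langle w,\wedge^kZ\,v\rangle$$
*in the free data has a Taylor coefficient, at the reference value, of modulus at least $\Xi^{-C}$.*

**Proof.** (a) Write $Z=Z_3Z_2Z_1$, where $Z_2=A_{[t+\ell,t+4\ell)}$. The outer factors do not involve $Y_{2\ell}$ or $Y_{3\ell}$. It is enough to find one point at which the derivative of $Z_2$ in $(Y_{2\ell},Y_{3\ell})$ has rank $m^2$. That condition then holds on a nonempty Zariski open set, which meets the Zariski open set where $Z_1$ and $Z_3$ are defined and invertible.

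Multiplying $Y_\ell,\dots,Y_{4\ell}$ by a number $x$ has the same effect on $Z_2$ as dividing $G'_j$ and $H'_j$ by $x^2$. Since full rank is an open condition, we may let $x\to\infty$ and assume $G'_j=H'_j=0$. Then
$$A_{t+j}=Y_{j+1}Y_j^T(Y_jY_j^T)^{-1}.$$
Let $\mathbf 1$ be the $m\times m$ identity. For a matrix $g$ near $\mathbf 1$ and a small $\beta>0$, take
$$Y_\ell=(\beta\mathbf 1,\,0),\qquad Y_{2\ell}=(\beta g,\,0),\qquad Y_{3\ell}=(\beta g,\,\mathbf 1),\qquad Y_{4\ell}=(0,\,\mathbf 1).$$
Let $\Sigma$ be the permutation matrix that moves the first $b$ rows to the bottom, so that $\Sigma^\ell=\mathbf 1$. We compute $Z_2$ in three stages.

From $\ell$ to $2\ell$, we have $Y_j=(y_j,0)$, with $y_j$ close to $\beta$ times a permutation matrix. Thus $A_{t+j}=y_{j+1}y_j^{-1}$, and the product over this stage is $g$.

From $2\ell$ to $3\ell$, the left half of $Y_j$ is a row permutation of $\beta g$, so $Y_j$ has full rank. The rows of $Y_{j+1}-\Sigma Y_j$ are zero or new coordinate vectors in the right half, and so are orthogonal to the rows of $Y_j$. Thus $A_{t+j}=\Sigma$, and the product is $\mathbf 1$.

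From $3\ell$ to $4\ell$, the right half of $Y_j$ is a permutation matrix. The product is therefore a smooth function $\Phi(\beta g)$, with $\Phi(0)=\Sigma^\ell=\mathbf 1$.

Hence $Z_2=\Phi(\beta g)\,g$. Its derivative in $g$ at $g=\mathbf 1$ tends to the identity as $\beta\to0$. This proves (a).

(b) The representation $\wedge^k$ of $GL_m(\mathbb R)$ is irreducible. So the polynomial $g\mapsto\langle w,\wedge^kg\,v\rangle$ is nonzero, and it cannot vanish on an open set. By (a), $\Psi\ne0$.

The sum of the squares of the Taylor coefficients of $\Psi$ is a polynomial in $v$, $w$ and the reference matrices. For fixed $\Xi$, these range over a compact set, on which that polynomial has a positive minimum. By the Tarski–Seidenberg theorem, the minimum is a semialgebraic function of $\Xi$. Semialgebraic functions of one variable grow at most polynomially [2, §2.6]. Applying this to the reciprocal of the minimum proves (b). ∎

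The next proposition makes no reference to dynamics.

**Proposition 4.4 (No Cancellation).** *For each $B$ there is $C_1$ with the following property. Suppose the coordinates of $u_0,\dots,u_{N+\ell-1}$ are independent, each uniform on a subinterval of $[-B,B]$ of length at least $N^{-B}$. For large $N$, with probability at least $1-N^{-2}$:*

*(a) every $A_i$ is defined and invertible, and $\|A_i^{\pm1}\|\le N^{C_1}$;*

*(b) for every interval $I=[i_0,i_1)$, every hinge $t$ of $I$, and every $k$,*
$$\big|{\wedge^k}A_Iv_k\big|\ \ge\ N^{-C_1}\,\big\|{\wedge^k}A_{[t,i_1)}\big\|\ \big|{\wedge^k}A_{[i_0,t)}v_k\big|. \tag{4.3}$$

**Proof.** We first freeze the neighbors. The sets $J_i$ are determined by the signs of the $O(N^3)$ polynomials
$$|P_s-P_i|^2-\epsilon^2,\qquad|P_s-P_i|^2-|P_{s'}-P_i|^2,$$
with $i,s,s'$ distinct. Their quadratic parts have integer coefficients. They are nonzero, as one sees by taking $u_j=2^j(1,\dots,1)$. By Lemma A.1, all these polynomials have modulus at least $N^{-C}$, except with probability $O(N^{-3})$.

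Divide the range of each coordinate into $\lceil N^{C+1}\rceil$ equal parts. Each polynomial involves boundedly many variables and has bounded gradient. So, except with probability $O(N^{-3})$, the data fall in a small box on which all the sets $J_i$ are constant. We condition on such a box. The coordinates remain independent and uniform, on intervals of length at least $N^{-C}$ for a new $C$.

By Lemmas A.3 and A.1,
$$|\det G_i|\ge N^{-C}\quad\text{and}\quad|\det H_i|\ge N^{-C}\qquad\text{for all }i, \tag{4.4}$$
except with probability $O(N^{-5})$. The entries of $G_i$ and $H_i$ are $O(N)$, so (4.4) implies (a).

Now fix $I$, $t$ and $k$, and condition on everything except the free data of the hinge. We may suppose that (4.4) holds for some value of the free data in the box, since otherwise the outcome has already been excluded. Use this as the reference value.

The matrices $A_{[i_0,t)}$ and $A_{[t+5\ell,i_1)}$ are now constant. Let $v$ be the unit vector along $\wedge^kA_{[i_0,t)}v_k$, and let $w$ be a top right singular vector of $\wedge^kA_{[t+5\ell,i_1)}$. Then
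$$|{\wedge^k}A_Iv_k|\ge\|{\wedge^k}A_{[t+5\ell,i_1)}\|\cdot|\langle w,\wedge^kZv\rangle|\cdot|{\wedge^k}A_{[i_0,t)}v_k|.$$
By Lemmas 4.3(b) and A.1, the middle factor is at least $N^{-C}$, except with probability $N^{-6}$. By (a), we can replace $t+5\ell$ by $t$ in the first factor at the cost of another power of $N$. There are $O(N^3)$ choices of $(I,t,k)$, so the total probability of failure is $O(N^{-3})$. ∎

We return to the trajectory. With $c_1$ as in Lemma C.1, put
$$\sigma=\min\{\gamma c_1/3,\ (1-\gamma d)/2\},\qquad L=\lfloor N^\sigma\rfloor.$$
Then $L^2\epsilon^{c_1}\le N^{-\sigma}$ and $N\epsilon^d\ge L^2$. A **window** is an interval $I\subset[0,N)$ with $L\le|I|\le4L$. The estimates below are uniform over all windows.

**Lemma 4.5.** *Assume (A4). Almost surely, all but $o(L)$ of the times in each window are hinges of that window.*

**Proof.** Call two distinct times in a window $I$ a *close pair* if the corresponding points of $X$ are within $2C_0\epsilon$. We first show that only $o(L)$ times belong to close pairs. Put $g=\lceil\ln^2N\rceil$, and use Appendix C with $\kappa<\sigma/4$.

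Consider pairs whose times are at most $g$ apart. The set of points that return within $2C_0\epsilon$ in at most $g$ steps has a majorant $\varphi:X\to[0,1]$ with Lipschitz constant $e^{O(g)}/\epsilon$. By Lemma C.1, we can arrange that $\int\varphi\,d\mu\le Cg\epsilon^{c_1}$. By Lemma C.2, these pairs involve $O(gN^\kappa)=o(L)$ times.

For the other pairs, fix an integer $\nu>3/\sigma$. Consider $\nu$ prescribed pairs whose $2\nu$ times are mutually more than $g$ apart. By (C.1) and (A2), the probability that all of them are close is at most $(C\epsilon^{c_1})^\nu+N^C\theta^g$. There are $O(NL^{2\nu})$ such configurations that fit in a window. The total probability is $O(N^{1-\sigma\nu})$, which is summable. So, almost surely, no window contains such a configuration.

Take a maximal family of close pairs in $I$ whose times are mutually more than $g$ apart. It has fewer than $\nu$ members. Let $I'$ be the set of the $O(g)$ times in $I$ within $g$ of a time of this family. By maximality, every close pair with times more than $g$ apart has a member in $I'$. Both points of the pair then lie in one of the balls $B(p_j,2C_0\epsilon)$ with $j\in I'$. By (C.2) and Lemma C.1, these balls contain $O(gN^\kappa)=o(L)$ points of the window.

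Next we find the accompanying pieces. By (A3), the set $\{q:\mu(B(q,\epsilon'))\ge\epsilon^dL^{-1/2}\}$ has measure tending to one. By (C.3), the point $p_t$ is within $\epsilon^2$ of this set for all but $o(L)$ times $t\in I$. For such $t$, (C.3) also gives at least $\frac12L^{3/2}$ indices $s<N$ with $\operatorname{dist}(p_s,p_t)\le\epsilon/C_0$. Discard those for which $[s,s+5\ell)$ leaves $[0,N)$, meets $I$, or meets an enlarged $J_i$ with $i\in I$. This removes $O(L)$ indices, so at least $2m$ remain.

Suppose also that $[t,t+5\ell)$ lies in $I$ and contains no member of a close pair. For a remaining $s$ and $0\le j<5\ell$, (2.4) gives $|P_{s+j}-P_{t+j}|\le\epsilon$, so $s+j\in J_{t+j}$. If $s+j\in J_i$ with $i\in I$, then $J_i$ is not enlarged, and so $|P_i-P_{t+j}|\le2\epsilon$. This forces $i=t+j$. Thus $t$ is a hinge. ∎

**Lemma 4.6.** *Suppose $h$ satisfies (A4) and (2.3), and conclusions (a) and (b) of Proposition 4.4 hold almost surely for its data. Then, almost surely, every window $I$ satisfies*
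$$\ln\|{\wedge^k}A_I\|=|I|S_k+o(L),\qquad\ln|{\wedge^k}A_Iv_k|=|I|S_k+o(L).$$

**Proof.** Put $a_i=\ln\max\|A_i^{\pm1}\|$ and $a(q)=\ln\max\|M(q)^{\pm1}\|$. We first show that
$$\sum_{i\in E}a_i=o(L)\qquad\text{whenever }E\subset I\text{ and }|E|=o(L). \tag{4.5}$$
For an integer $x>0$, define
$$\varphi(p)=\min\Big\{C_1\ln N,\ \inf_{q\in\Gamma_N}\Big[(a(q)+1-x)_++\frac{C_1\ln N}{\epsilon^{D+3}}\operatorname{dist}(p,q)\Big]\Big\}.$$
Theorem 2.3 and conclusion (a) give $(a_i-x)_+\le\varphi(p_i)$. Since $\mu(X\setminus\Gamma_N)=o(1/\ln N)$, we have $\int\varphi\,d\mu\le\int(a+1-x)_+d\mu+o(1)$. Lemma C.2, applied to $\varphi/(C_1\ln N)$, gives
$$\sum_{i\in E}a_i\le x|E|+|I|\int(a+1-x)_+\,d\mu+o(L).$$
Letting $x\to\infty$ proves (4.5).

Fix an integer $K$, and put $\tau=\lfloor K\ln N\rfloor$. Let $E_N$ be the set of points $q$ with two properties. First, $f^j(q)\in\Gamma_N$ for $0\le j<\tau$. Second, any matrices within $N^{-2c_0}$ of $M(q),\dots,M(f^{\tau-1}q)$ have a product $Z$ with
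$$\big|\ln\|{\wedge^k}Z\|-\tau S_k\big|\le\tau/K\qquad\text{for all }k. \tag{4.6}$$
Since $N^{-2c_0}\le e^{-2c_0\tau/K}$, Lemma B.1 and the bound on $\mu(X\setminus\Gamma_N)$ give $\mu(E_N)\to1$.

Suppose $p_t$ is within $N^{-B}$ of some $q\in E_N$, where $B$ is large in terms of $K$. Then $p_{t+j}$ is within $\epsilon^{D+3}$ of $f^j(q)$ for $j<\tau$. By Theorem 2.3, $A_{[t,t+\tau)}$ satisfies (4.6), provided $t+\tau\le N$.

Call $t\in I$ *regular* if it is a hinge of $I$, if $[t,t+\tau)\subset I$, and if $A_{[t,t+\tau)}$ satisfies (4.6). By (C.3) and Lemma 4.5, all but $o(L)$ times in $I$ are regular.

Move through $I=[i_0,i_1)$ from left to right, advancing by $\tau$ from a regular time and by $1$ from any other time. The single steps contribute $o(L)$ in total, by (4.5). For the upper bound on $\|{\wedge^k}A_I\|$, use (4.6) and submultiplicativity. For the lower bound on $|{\wedge^k}A_Iv_k|$, use (4.6) and apply (4.3) to $[i_0,t+\tau)$ at each regular step. Each such step makes an error of at most $\tau/K+C_1\ln N$. Both logarithms in the lemma are therefore within $(1+2C_1)|I|/K+o(L)$ of $|I|S_k$. The constant $C_1$ does not depend on $K$, so the lemma follows on letting $K\to\infty$. ∎

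**Proof of Theorem 4.1.** We begin by constructing the random perturbation. For each large $j$, choose a maximal $2^{-j}$-separated subset of $X$. For each of its points $z$, choose a smooth function $\phi_{j,z}$ that equals $1$ on $B(z,2^{-j})$, vanishes outside $B(z,2^{1-j})$, and has $C^r$ norm $O(2^{jr})$. Put
$$g=v+\sum_j2^{-j(r+1)}\sum_z\xi_{j,z}\phi_{j,z}.$$
Here $v$ is uniform on a cube in $\mathcal V$, the $\xi_{j,z}$ are uniform on $[-1,1]^b$, and all are independent. The supports at each level have bounded overlap. So the series converges in $C^r$ uniformly in the coefficients, and $g$ has a compactly supported distribution. Fix $h_0$ and put $h=h_0+g$. By Lemma 2.2, (2.3) holds with probability one.

By Lemma C.1 and the Borel–Cantelli lemma, there is $B_0$ such that, almost surely, $p_0,\dots,p_{N+\ell-1}$ are mutually at least $N^{-B_0}$ apart. Fix such a trajectory, and choose the level $j$ with $2^{2-j}<N^{-B_0}\le2^{3-j}$. Each data point has a function $\phi_{j,z}$ that equals $1$ at that point and $0$ at all the others. Conditional on all the remaining coefficients, the data satisfy the hypotheses of Proposition 4.4, with $B$ independent of the trajectory.

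The failure probabilities $N^{-2}$ are summable. By Fubini's theorem, for almost every $g$ the conclusions of Proposition 4.4 hold almost surely. Fix such a $g$, and suppose (A4) holds. Then Lemma 4.6 applies.

Partition $[0,N)$ into windows with lengths between $L$ and $2L$. Submultiplicativity gives
$$\ln\|{\wedge^k}A_{[0,N)}\|\le NS_k+o(N)\qquad\text{for every }k. \tag{4.7}$$

Suppose first that $\chi_k>\chi_{k+1}$. For a window $I$, the ratio of the second singular value of $\wedge^kA_I$ to the first is
$$\frac{\|{\wedge^{k+1}}A_I\|\,\|{\wedge^{k-1}}A_I\|}{\|{\wedge^k}A_I\|^2}=e^{-(\chi_k-\chi_{k+1})|I|+o(L)}.$$
The union of two consecutive members of our partition is again a window. So Lemma 4.6 supplies the hypotheses of Lemma B.2 with $\eta=e^{-\delta L}$, for every small fixed $\delta>0$. Together with (4.7), this gives
$$\ln|{\wedge^k}A_{[0,N)}v_k|=NS_k+o(N). \tag{4.8}$$
For $k=m$, (4.8) follows from the multiplicativity of determinants. For $k=0$ it is trivial.

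Any other $k$ lies between two indices $k'<k<k''$ already treated, with $S_j$ affine in $j$ on $[k',k'']$. For $E\subset\{1,\dots,m\}$, let $\operatorname{vol}(E)$ be the volume spanned by the columns of $A_{[0,N)}$ indexed by $E$. The Hadamard–Fischer inequality for Gram determinants says that
$$\operatorname{vol}(E\cup E')\operatorname{vol}(E\cap E')\le\operatorname{vol}(E)\operatorname{vol}(E').$$
Take $E=\{1,\dots,k\}$ and $E'=\{1,\dots,k'\}\cup\{k+1,\dots,k''\}$. Then (4.7) and (4.8) give
$$\ln\operatorname{vol}(E)\ge N(S_{k''}+S_{k'}-S_{k'+k''-k})-o(N)=NS_k-o(N).$$
Hence (4.8) holds for every $k$, and (4.1) gives $\hat\lambda_k\to\chi_k$.

The observables with the stated property form a Borel set. We have shown that it contains $h_0+g$ for every $h_0$ and almost every $g$, so it is prevalent. ∎

## Chapter 5. Examples

We report no numerical computations. Instead, we check the hypotheses for several standard systems.

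Assumption (A3) holds with $d=n$ whenever $\mu$ has a density in $L^{1+s}$ for some $s>0$. Indeed, $X$ is covered by $O(\rho^{-n})$ sets of diameter less than $\rho$, so the points with $\mu(B(p,\rho))<\rho^{n+\delta}$ have measure $O(\rho^\delta)$. In the other direction, $\int(\rho^{-n}\mu(B(p,\rho)))^s\,d\mu$ is bounded by Hölder's inequality, and Markov's inequality applies.

Assumption (A2) holds for Gibbs measures of Hölder potentials for mixing expanding maps and mixing hyperbolic basic sets. One approximates each Lipschitz function by a function of a block of about $g/2$ symbols, and uses the exponential mixing of cylinders [3].

**The logistic map.** The map $4p(1-p)$ is a Lipschitz factor of the doubling map, so its absolutely continuous invariant measure satisfies (A2). The density $1/(\pi\sqrt{p(1-p)})$ lies in $L^{3/2}$, and $\ln|f'|$ is integrable. Every scalar observable with $h'>0$ on $[0,1]$ satisfies (A4). Thus, for every $m$ and $0<\gamma<1$, a prevalent such observable produces time-delay output converging to
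$$m\ln2,\ \dots,\ 2\ln2,\ \ln2.$$
This agrees with the computations for $m=3$ reported in [21].

**Fractal attractors.** Let $\mu$ be the natural measure of a mixing hyperbolic attractor of a surface diffeomorphism, such as the Plykin attractor. Its dimension is $d=1+\lambda_1/|\lambda_2|>1$ [24]. A small ball in the attractor lies between two dynamical balls whose lengths and measures are governed by Birkhoff sums of Hölder functions. These sums satisfy exponential large deviation bounds [25], which gives (A3).

For $m=5$, Theorem 3.1 shows that the five numbers found in [21] are the limit of the finite-data output. For $m=9$, the limit also contains $3\lambda_1$, $2\lambda_1+\lambda_2$, $\lambda_1+2\lambda_2$ and $3\lambda_2$. In these dimensions (A4) is itself prevalent for general measurement functions, and for time delays under the usual conditions on short periodic orbits [18].

**Higher dimensions.** Smooth expanding maps and volume-preserving Anosov diffeomorphisms of connected manifolds have mixing invariant measures with positive Hölder densities. Theorems 3.1 and 3.2 together cover them in every embedding dimension. No separation or domination among their exponents is needed.

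Some questions remain. We have not verified (A3) for Hénon attractors. The theorems give no rate of convergence, and they do not decide whether a particular observable belongs to the prevalent set. They also leave open measures of dimension at most $n-1$, and fractal measures when $m_D<m<m_{D+1}$.

## Appendix A. Polynomial Results

We use the inequality of Brudnyi and Ganzburg [4]. If $\Psi$ is a nonzero polynomial of degree at most $w$ on a box $\mathcal K\subset\mathbb R^\nu$, then
$$\operatorname{vol}\{x\in\mathcal K:|\Psi(x)|\le t\sup_{\mathcal K}|\Psi|\}\le4\nu\,t^{1/w}\operatorname{vol}(\mathcal K). \tag{A.1}$$

**Lemma A.1.** *Let $\Psi$ have degree at most $w$, and let its variables be independent and uniform on intervals of length at least $N^{-B}$. Suppose that one of the following holds.*

1. *There are at most $w$ variables, and some Taylor coefficient of $\Psi$ at a point of the box has modulus at least $N^{-B}$.*
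2. *Some monomial of top degree in $\Psi$ has a coefficient of modulus at least $1$.*

*Then, for large $N$, $|\Psi|\ge N^{-C}$ with probability at least $1-N^{-6}$. The constant $C$ depends only on $B$ and $w$.*

**Proof.** In the first case, the point lies in a cube of side $N^{-B}$ inside the box. Rescaling this cube and using the equivalence of norms on polynomials gives $\sup|\Psi|\ge cN^{-B(w+1)}$. Now apply (A.1).

In the second case, condition on the variables that do not occur in the monomial. Its coefficient is unchanged, and the first case applies. ∎

**Lemma A.2.** *Let $\Psi$ be a nonconstant polynomial of degree at most $D$ on $\mathbb R^n$, whose coefficient vector has norm at least $1$. For $0<t<1$, the set $\{|\zeta|\le1,\ |\Psi(\zeta)|\le t^D\}$ is covered by $C(n,D)\,t^{1-n}$ cubes of side $t$.*

**Proof.** Consider the cubes of a grid of mesh $t$ that meet the set. Those on which $|\Psi|\le t^D$ everywhere have total volume $O(t)$, by (A.1). Each of the others meets one of the hypersurfaces $\Psi=\pm t^D$. By Wongkew's theorem [23], the $O(t)$-neighborhood of a hypersurface of bounded degree has volume $O(t)$ in a fixed ball. ∎

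**Lemma A.3.** *Fix $i$ and a set $J_i$ of at least $m$ other indices. Then $\det G_i$ and $\det H_i$ are nonzero homogeneous polynomials in the data, of degree $2m$ and with integer coefficients.*

**Proof.** Only the nonvanishing needs proof. Divide $m$ distinct numbers $\omega_a>1$ into $b$ groups of $\ell$. Let each coordinate of $u_j$ be the sum of $\omega_a^j$ over one group. Then $P_j=V(\omega_1^j,\dots,\omega_m^j)^T$, where $V$ is invertible because it is made of Vandermonde blocks. Hence $H_i=V\operatorname{diag}(\omega_a)V^{-1}G_i$.

If $G_i$ were singular, a nontrivial combination of the $m+1$ functions $1,\omega_1^x,\dots,\omega_m^x$ would vanish on $J_i\cup\{i\}$. By Rolle's theorem, such a combination has at most $m$ real zeros. ∎

## Appendix B. Products of Matrices

**Lemma B.1.** *Assume (2.3). For $\mu$-almost every $q$ and every $\beta>0$,*
$$\frac1\tau\ln\|{\wedge^k}(B_{\tau-1}\cdots B_0)\|\to S_k\qquad\text{as }\tau\to\infty,$$
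*uniformly over matrices satisfying $\|B_j-M(f^jq)\|\le e^{-\beta\tau}$.*

**Proof.** Put $g_j=\wedge^kM(f^jq)$. By Oseledets' theorem, $\ln\|g_{[0,\tau)}\|=\tau S_k+o(\tau)$. By integrability, $\max_{j\le2\tau}\ln\|M(f^jq)^{\pm1}\|\le o(\tau)$.

For fixed $\nu$, split an interval $I\subset[0,\tau)$ into blocks of length $\nu$ in each of the $\nu$ possible ways, and average. This gives
$$\ln\|g_I\|\le\frac1\nu\sum_{i\in I}\ln\|g_{[i,i+\nu)}\|+o(\tau).$$
Apply Birkhoff's theorem and then let $\nu\to\infty$. We obtain $\ln\|g_I\|\le|I|S_k+o(\tau)$, uniformly in $I$.

Now write $\wedge^kB_j=g_j+E_j$, where $\|E_j\|\le e^{-\beta\tau+o(\tau)}$, and expand the product. There are at most $\tau^s$ terms with $s\geq1$ error factors. Each has norm at most $\exp(\tau S_k-s\beta\tau+s\cdot o(\tau))$. Their sum has norm at most $\exp(\tau S_k-\beta\tau+o(\tau))$, which is negligible compared with $\|g_{[0,\tau)}\|$. ∎

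The next lemma is a form of the avalanche principle [10].

**Lemma B.2.** *Let $0<\eta<1$, and let $v$ be a unit vector. Let $g_1,\dots,g_\nu$ be nonzero matrices, each with second singular value at most $\eta^2/2$ times the first. Suppose that*
$$\|g_{j+1}g_j\|\ge4\eta\|g_{j+1}\|\|g_j\|\quad\text{for all }j<\nu,\qquad|g_1v|\ge2\eta\|g_1\|.$$
*Then $|g_\nu\cdots g_1v|\ge\eta^\nu\prod_j\|g_j\|$.*

**Proof.** Normalize so that $\|g_j\|=1$. Write $g_j=y_jw_j^T+E_j$, where $y_j$ and $w_j$ are the top singular vectors and $\|E_j\|\le\eta^2/2$. The hypotheses give $|\langle w_{j+1},y_j\rangle|\ge2\eta$ and $|\langle w_1,v\rangle|\ge\eta$.

Suppose a unit vector $x$ has $|\langle w_j,x\rangle|\ge\eta$. Then $|g_jx|\ge\eta$, and $g_jx$ is a multiple of $y_j+y'$ with $|y'|\le\eta/2$. The unit vector $x'$ along $g_jx$ therefore satisfies
$$|\langle w_{j+1},x'\rangle|\ge\frac{2\eta-\eta/2}{1+\eta/2}\ge\eta.$$
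The lemma follows by induction. ∎

## Appendix C. Statistics of a Finite Trajectory

**Lemma C.1.** *There are $C,c_1>0$ such that, for all $q\in X$, $\rho>0$ and $j\ge1$,*
$$\mu(B(q,\rho))\le C\rho^{c_1},\qquad\mu\{p:\operatorname{dist}(p,f^jp)\le\rho\}\le C\rho^{c_1}.$$

**Proof.** We may assume $\rho$ is small. Apply (A3) at radius $2\rho$ with $\delta=d/2$. Either $B(q,\rho)$ lies in the exceptional set, or it lies in a ball of measure at most $(2\rho)^{d/2}$. This proves the first bound.

Take a maximal $\rho$-separated set. For each of its $O(\rho^{-n})$ points $z$, take $\psi_z:X\to[0,1]$ equal to $1$ on $B(z,2\rho)$, supported in $B(z,3\rho)$, and with Lipschitz constant $O(1/\rho)$. The supports have bounded overlap, so
$$\mathbf 1_{\{\operatorname{dist}(p,q)\le\rho\}}\le\sum_z\psi_z(p)\psi_z(q),\qquad\sum_z\Big(\int\psi_z\,d\mu\Big)^2\le C\rho^{c_1}. \tag{C.1}$$

Let $\Theta\ge2$ be a Lipschitz constant for $f$, and put $j_0=\lfloor\ln(1/\rho)/(4\ln\Theta)\rfloor$. If $j\ge j_0$, put $j'=j$. Otherwise, let $j'$ be a multiple of $j$ in $[j_0,2j_0]$. In both cases, $\operatorname{dist}(p,f^jp)\le\rho$ implies $\operatorname{dist}(p,f^{j'}p)\le\Theta^{2j_0}\rho\le\rho^{1/2}$.

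Use (C.1) at the scale $\rho^a$, with $a\le1/2$, together with (A2). The measure in question is at most $C\rho^{ac_1}+C\rho^{-a(n+2)}\theta^{j_0}$. For small $a$, this is bounded by a positive power of $\rho$. Decreasing $c_1$ completes the proof. ∎

**Lemma C.2.** *Fix $\kappa>0$. For each $N$, fix a family of $N^{O(1)}$ functions $\varphi:X\to[0,1]$ with Lipschitz constants at most $\exp(\ln^3N)$. Almost surely, for every $\varphi$ in the family and every interval $I\subset[0,N)$,*
$$\Big|\sum_{i\in I}\varphi(p_i)-|I|\int\varphi\,d\mu\Big|\le N^\kappa\Big(1+|I|\int\varphi\,d\mu\Big)^{1/2}.$$

**Proof.** Split $I$ into at most $g=\lceil\ln^4N\rceil$ arithmetic progressions of step $g$. Expand the $2\nu$-th moment of the centered sum over one progression, and group the factors that have equal times. By (A2), this moment differs from the moment for independent samples by at most $CN^{2\nu}\theta^g\exp(C\ln^3N)=o(1)$.

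For independent variables in $[0,1]$, the moment is at most $C_\nu(1+|I|\int\varphi\,d\mu)^\nu$. By Markov's inequality, the stated bound fails with probability at most $Cg(gN^{-\kappa})^{2\nu}$. For large $\nu$, this is summable over $N$, $\varphi$ and $I$. ∎

We use the following two consequences. Fix $\kappa,B>0$ and measurable sets $E_N$. Almost surely, for all $q\in X$, all $\rho\ge N^{-B}$ and all intervals $I\subset[0,N)$,
$$\#\{i\in I:p_i\in B(q,\rho)\}\le2|I|\,\mu(B(q,2\rho))+N^\kappa, \tag{C.2}$$
$$\#\{i\in I:p_i\in B(q,2\rho),\ \operatorname{dist}(p_i,E_N)<N^{-B}\}\ge(1-o(1))|I|\,\mu(B(q,\rho)\cap E_N)-N^\kappa. \tag{C.3}$$
To obtain them, apply Lemma C.2 with $\kappa/4$ to Lipschitz cutoffs of balls whose centers and radii lie in a net of mesh $N^{-B-1}$. For (C.3), multiply each cutoff by $(1-N^B\operatorname{dist}(\cdot,E_N))_+$. The choices $E_N=X$ and $\rho>\operatorname{diam}X$ are allowed.
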